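# Momentum correlations reveal the entanglement of sonic Hawking radiation at any temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

In a Bose-Einstein condensate, the Cauchy-Schwarz test on the momenta of a Hawking quantum and its partner succeeds only up to a finite temperature. We construct a momentum-space test that has no such ceiling. It uses population imbalances between opposite momenta, and its value is the same for any opening of the trap. Within Bogoliubov theory it is necessary and sufficient for entanglement between the Hawking mode and the interior of the black hole. For an arbitrary profile of the horizon, we show that it detects entanglement at every finite temperature in a band of low frequencies, and we determine the asymptotic width of this band.

## 1 Introduction

A black hole radiates by converting vacuum fluctuations into entangled pairs, of which one member escapes and the other remains behind the horizon [1]. Unruh showed that a transonic fluid does the same with sound [2]. In Bose-Einstein condensates the pairs leave a trace in the density correlations [3], and this trace has been observed [4]. Thermal phonons stimulate the same signal, however. Establishing its quantum origin requires a test of entanglement that works in a warm gas.

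The Cauchy-Schwarz inequality was proposed for this purpose in Ref. [5] and applied to momentum distributions in Ref. [6]. Fabbri and Pavloff [7] studied the two-body momentum correlations in detail. For the waterfall configuration with upstream Mach number $1/2$, they found a violation along the Hawking-partner line up to a temperature of about $2mc_u^2$, where $c_u$ is the upstream sound velocity. They also found that the normalized correlator, resolved channel by channel, is unaffected by a non-adiabatic opening of the trap.

A third outgoing mode, the companion, is known to degrade the entanglement of the pair. Busch and Parentani [8] and Coutant and Weinfurtner [9] showed that it makes the pair separable at low frequency, and that reducing its coupling helps. Isoard *et al.* [10] quantified the bipartite and tripartite entanglement of the three modes, and Ciliberto *et al.* [11] studied Bell inequalities, which proved more sensitive to temperature. The spatial scaling of the negativity was obtained in Ref. [12] with the companion decoupled. On the detection side, Robertson, Michel and Parentani [13] showed that a sudden opening can hide the entanglement of phonons. Methods for extracting the entanglement of Gaussian states from counting statistics were developed in Refs. [14,15].

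In the present work we show that the temperature ceiling belongs to the two-body test, not to the radiation. We define a quantity $W$, built from atom counts at six momenta, with three properties.

1. $W$ has the same value *in situ*, after an adiabatic opening, and after an arbitrary quench.
2. $W<0$ if and only if the Hawking mode is entangled with the two interior modes.
3. For any horizon and any finite temperature $T$, one has $W<0$ in a band $0<\omega<\omega_c(T)$. At high temperature $\omega_c$ generically decreases only as $1/T$.

We are not aware of an earlier test with these properties. The tools are the partial transposition criterion [16] and the $1/\omega$ growth of the Hawking spectrum. This growth is known from solvable profiles [17,18] and from matched asymptotic expansions [9], and we prove the form of it that we need.

Section 2 presents the model. Section 3 constructs $W$ and derives its properties. Section 4 treats flows without a horizon, Sec. 5 discusses limitations, and Sec. 6 concludes. Appendix A contains the low-frequency analysis, and Appendix B shows that the two-body test has a finite ceiling. We set $\hbar=m=k_{\rm B}=1$.

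## 2 Black hole flows and their excitations

### 2.1 The background flow

We consider a stationary solution $\Psi_0$ of the one-dimensional Gross-Pitaevskii equation with coupling $g(x)$ and an arbitrary external potential. Its density is $\rho(x)$, its velocity is $v=J/\rho$ with $J>0$, and $c^2=g\rho$.

We assume that $\rho$ is continuous, and that $\rho$ and $g$ are bounded above and below by positive constants. They tend to limits upstream ($\alpha=u$, $x\to-\infty$) and downstream ($\alpha=d$, $x\to+\infty$), with integrable deviations from these limits. The asymptotic velocities satisfy $V_u<c_u$ and $V_d>c_d$. The waterfall, $\delta$ peak and flat profile configurations of Ref. [7] are special cases.

### 2.2 Scattering channels

Far from the horizon the dispersion relation is

$$(\omega-V_\alpha q)^2=\omega_{{\rm B},\alpha}^2(q),\qquad \omega_{{\rm B},\alpha}(q)=|q|\sqrt{c_\alpha^2+q^2/4}. \tag{1}$$

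Below a threshold frequency $\Omega$ there are three incoming and three outgoing channels. We label them $u$ (upstream), $1$ (downstream, positive norm) and $2$ (downstream, negative norm). The outgoing ones are the Hawking mode, the companion and the partner. With all channels normalized to unit current, outgoing and incoming operators are related by [17,18]

$$\hat d\equiv\begin{pmatrix}\hat c_u\\ \hat c_1\\ \hat c_2^\dagger\end{pmatrix}=S\begin{pmatrix}\hat b_u\\ \hat b_1\\ \hat b_2^\dagger\end{pmatrix},\qquad S\eta S^\dagger=S^\dagger\eta S=\eta={\rm diag}(1,1,-1). \tag{2}$$

We assume that the flow is dynamically stable and that $S$ is continuous on $0<\omega\le\Omega$. The spontaneous Hawking spectrum is $N_{\rm H}(\omega)=|S_{u2}|^2$.

When $\omega\to0$, the incoming waves $1$ and $2$ keep finite wave vectors $\mp q_0$, with $q_0=2\sqrt{V_d^2-c_d^2}$. The other four waves become long.

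### 2.3 The initial state

The incoming modes are independent and thermal, with occupation numbers

$$\bar n_j(\omega)=\frac{1}{e^{E_j(\omega)/T}-1}. \tag{3}$$

Here $E_j$ is the energy that the excitation had before the horizon was formed. We use only that the $E_j$ are continuous and positive on $(0,\Omega]$, and that

$$E_u=O(\omega),\qquad E_1,\,E_2\to E_0>0\qquad(\omega\to0). \tag{4}$$

The usual prescriptions all have this form. For a gas initially at equilibrium in its own rest frame, Ref. [7] takes $E_j=\omega_{{\rm B},u}(q_{j|{\rm in}})$, so that $E_0=\omega_{{\rm B},u}(q_0)$. Equilibrium in the frame of the obstacle gives $E_0=\omega_{{\rm B},u}(q_0)-V_uq_0$. The prescription of Ref. [11] gives $E_0=V_dq_0$.

The outgoing state at frequency $\omega$ is Gaussian, with zero mean and $\langle\hat d_i\hat d_j\rangle=0$. It is fixed by the matrix $\Gamma_{ij}=\frac12\langle\{\hat d_i,\hat d_j^\dagger\}\rangle$. From Eq. (2), the matrices $\Gamma_\pm=\Gamma\pm\eta/2$ are

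$$\Gamma_+=S\,{\rm diag}(1+\bar n_u,\,1+\bar n_1,\,\bar n_2)\,S^\dagger,\qquad \Gamma_-=S\,{\rm diag}(\bar n_u,\,\bar n_1,\,1+\bar n_2)\,S^\dagger. \tag{5}$$

With $N_j=\langle\hat c_j^\dagger\hat c_j\rangle$, the diagonal of $\Gamma_+$ is $(1+N_u,1+N_1,N_2)$ and that of $\Gamma_-$ is $(N_u,N_1,1+N_2)$.

## 3 Momentum correlations with a sonic horizon

### 3.1 Counting atoms after an arbitrary opening

Fix $\omega\in(0,\Omega)$. Relative to the condensate, the outgoing quanta carry the momenta

$$k_u=q_{u|{\rm out}}<0,\qquad k_1=q_{1|{\rm out}}>0,\qquad k_2=-q_{2|{\rm out}}<0,$$

with $|k_2|>k_1$. Let $v_j$ be their group velocities.

As in Refs. [5,7], the Fourier analysis is local and the windows are matched to the group velocities. We take $\Pi_j(x)=|v_j\tau|^{-1/2}\,\Pi(x/v_j\tau)$, where $\Pi$ is real, smooth, square-normalized and supported in $[1,2]$, and we let $\tau\to\infty$. The three windows then select the quanta emitted during the same time interval. In each window one counts the atoms at the two opposite momenta $\pm k_j$:

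$$\hat a_{j\pm}=\int dx\,\Pi_j(x)\,e^{-i(V_\alpha\pm k_j)x}\,\hat\psi(x),\qquad \hat N_{j\pm}=\hat a_{j\pm}^\dagger\hat a_{j\pm}. \tag{6}$$

Here $\hat\psi$ is the non-condensed part of the field, and $\alpha$ is the side on which the window lies.

At momentum $k_j$ the window contains the outgoing mode $\hat c_j$, now understood as a normalized wave packet. At $-k_j$ it contains a mirror mode $\hat c_j'$, with population $N_j'$. Equation (1) identifies the three mirror modes:

- $\hat c_u'$ is an incoming upstream mode of frequency $\omega+2V_u|k_u|$;
- $\hat c_1'$ is a partner mode of frequency $\omega-2\omega_{{\rm B},d}(k_1)$;
- $\hat c_2'$ is a companion mode of frequency $\omega+2\omega_{{\rm B},d}(k_2)$.

In a stationary state, modes of different frequencies are uncorrelated. The only possible coincidence is between $\hat c_u'$ and $\hat c_2'$. The first has not yet reached the horizon and the second has already left it, so their temporal envelopes are disjoint and their correlation vanishes as $\tau\to\infty$. The mirror modes are therefore thermal, independent of each other, and independent of the $\hat c_j$.

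We allow any opening of the trap that has a finite duration and is homogeneous over each window. In Bogoliubov theory it couples $k_j$ only to $-k_j$, so that

$$\begin{pmatrix}\hat a_{j+}\\ \hat a_{j-}^\dagger\end{pmatrix}=B_j\begin{pmatrix}\hat c_j\\ \hat c_j'^\dagger\end{pmatrix},\qquad B_j^\dagger\sigma_zB_j=\sigma_z. \tag{7}$$

The matrix $B_j$ is diagonal for an adiabatic opening, and it is the static Bogoliubov matrix for a measurement *in situ*. We treat it as unknown.

Consider first the usual correlator. Write $\hat a_{j+}=\alpha_j\hat c_j+\beta_j\hat c_j'^\dagger$ and $t_j=|\beta_j/\alpha_j|^2$. Wick's theorem gives

$$g_2^{u2}\equiv\frac{\langle\hat N_{u+}\hat N_{2+}\rangle}{\langle\hat N_{u+}\rangle\langle\hat N_{2+}\rangle}=1+\frac{|\Gamma_{u2}|^2}{[N_u+t_u(1+N_u')]\,[N_2+t_2(1+N_2')]}. \tag{8}$$

The channel-resolved correlator of Ref. [7] omits the terms in $t_j$. An atom counter cannot do so, because these atoms have the same momentum and lie in the same window.

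The positivity of $\Gamma_\pm$ gives $|\Gamma_{u2}|^2\le N_uN_2+\min(N_u,N_2)$. The violation $g_2^{u2}>2$ is therefore impossible once $t_u+t_2\ge1$, even at $T=0$. This happens *in situ* at low frequency, where $t_j\to1$.

The remedy is to use the population imbalances. Equation (7) gives the operator identity

$$\hat D_j\equiv\hat N_{j+}-\hat N_{j-}=\hat c_j^\dagger\hat c_j-\hat c_j'^\dagger\hat c_j', \tag{9}$$

which is the familiar conservation of momentum in homogeneous pair creation. The joint statistics of the three $\hat D_j$ does not depend on the $B_j$.

These statistics contain all the information we need. Since $\hat c_j$ and $\hat c_j'$ are independent and each is thermal,

$$\langle\hat D_j\rangle=N_j-N_j',\qquad {\rm Var}\,\hat D_j=N_j(1+N_j)+N_j'(1+N_j').$$

It follows that $(1+N_j+N_j')^2=1+2\,{\rm Var}\,\hat D_j-\langle\hat D_j\rangle^2$, and hence

$$N_j=\tfrac12\Big[\langle\hat D_j\rangle-1+\sqrt{1+2\,{\rm Var}\,\hat D_j-\langle\hat D_j\rangle^2}\,\Big]. \tag{10}$$

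The mirror modes drop out of the cumulants between different windows. With $\delta\hat D_j=\hat D_j-\langle\hat D_j\rangle$ and $i\ne j$, Wick's theorem gives

$$\kappa_{ij}\equiv\langle\delta\hat D_i\,\delta\hat D_j\rangle=|\Gamma_{ij}|^2,\qquad \kappa_{u12}\equiv\langle\delta\hat D_u\,\delta\hat D_1\,\delta\hat D_2\rangle=2\,{\rm Re}\,(\Gamma_{u1}\Gamma_{12}\Gamma_{2u}). \tag{11}$$

A known detection probability $p_j$ is easily corrected for. It multiplies the means and the cumulants (11) by one factor $p_j$ per index. The measured variance is $p_j^2\,{\rm Var}\,\hat D_j+p_j(1-p_j)\langle\hat N_{j+}+\hat N_{j-}\rangle$.

### 3.2 A necessary and sufficient criterion

From the measured quantities (10) and (11) we form

$$W=N_u(1+N_1)N_2-N_u\,\kappa_{12}-(1+N_1)\,\kappa_{u2}-N_2\,\kappa_{u1}+\kappa_{u12}. \tag{12}$$

By construction, $W$ is independent of the opening. Expanding a $3\times3$ determinant shows that

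$$W=\det(\Gamma_+-P_u), \tag{13}$$

where $P_j$ denotes the projector on the $j$th coordinate.

We now use the following result [16]. A Gaussian state shared between one mode and any number of other modes is separable if and only if its covariance matrix still obeys the uncertainty relation when the commutator of the single mode is reversed in sign.

Here the uncertainty relation is $\Gamma\pm\eta/2\ge0$. Reversing the commutator of the Hawking mode replaces $\eta$ by $\eta-2P_u$. The two conditions become

$$\Gamma_-+P_u\ge0,\qquad \Gamma_+-P_u\ge0.$$

The first always holds. For the second, note that $\Gamma_+$ is positive definite when $T>0$. The matrix $\Gamma_+^{-1/2}(\Gamma_+-P_u)\Gamma_+^{-1/2}$ has eigenvalues $1$, $1$ and $1-\Lambda$, with $\Lambda=(\Gamma_+^{-1})_{uu}$. The second condition thus fails exactly when the determinant (13) is negative.

Using Eq. (5), $S^{-1}=\eta S^\dagger\eta$ and $|\det S|=1$, we obtain

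$$W=(1+\bar n_u)(1+\bar n_1)\,\bar n_2\,(1-\Lambda),\qquad \Lambda=\frac{|S_{uu}|^2}{1+\bar n_u}+\frac{|S_{u1}|^2}{1+\bar n_1}+\frac{|S_{u2}|^2}{\bar n_2}. \tag{14}$$

**The Hawking mode is entangled with the interior modes if and only if $W<0$, that is, $\Lambda>1$.** As $T\to0$, Eq. (14) reduces to $W=-N_{\rm H}$.

The relation to Ref. [7] is clearest for an adiabatic opening. Let $g_2^{ij}$ and $g_3$ be the normalized two-body and three-body correlators of the counts $\hat N_{j+}$. Then

$$\frac{W}{N_uN_2}=2-g_2^{u2}+N_1\Delta_3,\qquad \Delta_3=g_3-2\,(g_2^{u1}+g_2^{u2}+g_2^{12})+6. \tag{15}$$

The first two terms give the Cauchy-Schwarz test, and the last is the contribution of the companion. If $g_2^{u2}>2$, a principal minor of $\Gamma_+-P_u$ is negative, and so $W<0$. The new test therefore detects every case that the old one does.

### 3.3 Finite temperature

Keeping only the last term of $\Lambda$ gives a simple sufficient condition:

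$$N_{\rm H}(\omega)>\bar n_2(\omega)\quad\Longrightarrow\quad W<0. \tag{16}$$

This condition does not involve the populations of the other two incoming modes.

Appendix A shows that, for every flow of Sec. 2, the following limits exist:

$$\lim_{\omega\to0}\omega N_{\rm H}(\omega)=F\in(0,+\infty],\qquad \lim_{\omega\to0}|S_{u1}/S_{u2}|=1. \tag{17}$$

The value $F=\infty$ requires the accidental vanishing of a determinant.

The left side of the inequality in (16) thus diverges as $\omega\to0$. By Eq. (4), the right side tends to the finite value $(e^{E_0/T}-1)^{-1}$. This proves our main result:

**For every horizon and every finite temperature there is $\omega_c(T)>0$ such that $W<0$ for all $0<\omega<\omega_c(T)$, whatever the opening of the trap.**

From now on $\omega_c(T)$ denotes the largest such frequency. Suppose that $F$ is finite, and let $\omega\to0$ and $T\to\infty$ in any manner. By Eqs. (4) and (17), each of the last two terms of $\Lambda$ is equivalent to $FE_0/(\omega T)$. By Eq. (2), the first term is at most $(1+N_{\rm H})E_u/T=O(1/T)$, which is negligible in comparison. Hence

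$$\Lambda=\frac{2FE_0}{\omega T}\,[1+o(1)],\qquad \omega_c(T)\underset{T\to\infty}{\sim}\frac{2FE_0}{T}. \tag{18}$$

For the waterfall configuration with upstream Mach number $M$, the coefficient $F$ was computed in Eq. (A8) of Ref. [18]:

$$F=c_u^2\,\frac{2M(1-M)^{3/2}(1+M^2)^{3/2}}{(1+M)^{1/2}(1+M+M^2)^2}. \tag{19}$$

In this configuration $V_d=c_u/M$ and $c_d=Mc_u$. Take $M=1/2$ and the rest-frame prescription, as in Ref. [7]. Then $F\simeq0.132\,c_u^2$, $q_0^2=15\,c_u^2$ and $E_0\simeq8.44\,c_u^2$. Restoring units,

$$\hbar\omega_c\sim2.2\,\frac{(mc_u^2)^2}{k_{\rm B}T}. \tag{20}$$

The whole Hawking spectrum extends to $\hbar\Omega\simeq1.76\,mc_u^2$. At $k_{\rm B}T=10\,mc_u^2$, five times the ceiling found in Ref. [7], the asymptotic law (20) gives a band covering about one eighth of it.

For an adiabatic opening there is also a variant that needs no calibration of the detectors, since $\Delta_3$ is independent of the $p_j$. One has $N_uN_1N_2\Delta_3=\det(\Gamma_--P_2)$. By the argument of Sec. 3.2, $\Delta_3<0$ exactly when the partner is entangled with the other two modes. This occurs when $(\Gamma_-^{-1})_{22}>1$. Since

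$$(\Gamma_-^{-1})_{22}\ge\frac{|S_{22}|^2}{1+\bar n_2}\ge\frac{1+N_{\rm H}}{1+\bar n_2},$$

the condition $N_{\rm H}>\bar n_2$ also ensures $\Delta_3<0$.

### 3.4 Why the two-body test misses the entanglement

Define the acoustic impedances and their mismatch by

$$Z_\alpha=\rho_\alpha/c_\alpha,\qquad r=\tfrac12\ln(Z_u/Z_d). \tag{21}$$

When $g$ is uniform, a horizon requires $\rho_u>\rho_d$, so that $r>0$. In the flat profile configuration $r<0$.

Appendix A constructs a solution with incoming amplitudes $(0,h_1,h_2)$ and outgoing amplitudes $(1,\lambda_1,\lambda_2)$. As $\omega\to0$,

$$h_1,\,h_2=O(\sqrt\omega),\qquad \lambda_1\to-\sinh r,\qquad \lambda_2\to\cosh r. \tag{22}$$

The two limits follow from the continuity of the mass current and of the chemical potential across the horizon. Equation (2) then gives the operator identity

$$\hat O\equiv\hat c_u+\lambda_1^*\hat c_1-\lambda_2^*\hat c_2^\dagger=h_1^*\hat b_1-h_2^*\hat b_2^\dagger. \tag{23}$$

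The long-wave input $\hat b_u$, whose population diverges as $\omega\to0$, has cancelled. What remains is

$$\tfrac12\langle\{\hat O,\hat O^\dagger\}\rangle=|h_1|^2(\bar n_1+\tfrac12)+|h_2|^2(\bar n_2+\tfrac12)=O(\omega). \tag{24}$$

At any fixed temperature, the Hawking mode thus becomes perfectly correlated, in the Einstein-Podolsky-Rosen sense, with a combination of the two interior modes. At $\omega=0$ this combination is $\cosh r\,\hat c_2^\dagger+\sinh r\,\hat c_1$. A test that discards the companion cannot cancel the thermal noise when $r\neq0$.

Appendix B makes this precise. If $r\ne0$ and $F<\infty$, there is a finite temperature above which $g_2^{u2}\le2$ at every frequency, even for an adiabatic opening. The test $W<0$ still succeeds above this temperature.

The entanglement is then shared among all three modes, as the standard variance argument [19] shows. In a state that is a product of mode $j$ and the rest, the variances of the two parts of $\hat O$ add. The part belonging to mode $j$ contributes at least $|\lambda_j|^2/2$, with $\lambda_u=1$. Every mixture of such states therefore obeys

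$$\tfrac12\langle\{\hat O,\hat O^\dagger\}\rangle\ge\tfrac12\min(1,|\lambda_1|^2,|\lambda_2|^2).$$

For $r\ne0$, Eq. (24) violates this bound at small $\omega$. The radiation is genuinely tripartite entangled at every finite temperature.

## 4 Flows without a horizon

If the flow is subsonic on both sides, there is no negative-norm channel, and $S$ reduces to a unitary $2\times2$ block. A third counter that monitors an independent thermal mode corresponds to $S_{u2}=0$ in Eq. (14). Then

$$\Lambda\le|S_{uu}|^2+|S_{u1}|^2=1,$$

so that $W\ge0$ at every temperature. By Eq. (9), the pairs created by a quench do not change $W$, so they cannot imitate the signal of a horizon.

## 5 Limitations of the description

Our results are exact statements about Bogoliubov theory, in the limit of long windows. They hold at every value of $T/c_u^2$ in the mean-field limit $\rho_u\xi_u\to\infty$, where $\xi_u=1/c_u$ is the healing length.

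A real sample has a practical limit. The windows must be long compared with $c_u/\omega_c$, and short compared with the phase coherence length, which is of order $\rho_u/T$. As an order-of-magnitude estimate, this requires $(T/c_u^2)^2\ll\rho_u\xi_u$. Phonon damping, atom losses in the trap and transverse excitations are not included.

Like the condition $g_2>2$, the condition $W<0$ certifies entanglement between modes only if the state is Gaussian and stationary. The bound violated by Eq. (24) needs no Gaussian assumption, but testing it requires phase-sensitive measurements.

At high temperature the populations in the band are large, and $W$ is a small difference between large terms. We have not computed the number of runs needed to resolve its sign. Finally, Eq. (18) is asymptotic. At intermediate temperatures the edge of the band should be found from the exact condition $\Lambda=1$.

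## 6 Conclusions

Momentum correlations can certify the entanglement of sonic Hawking radiation at any temperature, provided the two-body test is modified in two ways. Replacing populations by imbalances between opposite momenta removes all dependence on the opening of the trap. Including the companion, through two further pair correlations and one three-body cumulant, makes the test necessary and sufficient.

The resulting quantity $W$ is negative whenever the spontaneous Hawking population exceeds the thermal population of the incoming negative-norm mode. Every sonic horizon meets this condition at low frequency. Heating the gas narrows the entangled band, generically as $2FE_0/T$, but never closes it.

## Appendix A: Low-frequency scattering for an arbitrary profile

### A.1 A form of the equations that is regular at zero frequency

Write the perturbed field as $\Psi_0(1+a+i\theta)$, with $a$ and $\theta$ real. The linearized Gross-Pitaevskii equation is

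$$(\partial_t+v\partial_x)a=-\frac{1}{2\rho}\partial_x(\rho\,\partial_x\theta),\qquad (\partial_t+v\partial_x)\theta=\frac{1}{2\rho}\partial_x(\rho\,\partial_xa)-2c^2a. \tag{A1}$$

Pass to complex amplitudes with time dependence $e^{-i\omega t}$, and define

$$w=\rho a',\qquad \delta J=\rho\theta'+2Ja,\qquad \delta\mu=i\omega\theta.$$

The last two are the perturbations of the mass current and of the chemical potential. The vector $Y=(a,w,\delta J,\delta\mu)$ is continuous and obeys $Y'=A(x,\omega)Y$, namely

$$\begin{aligned}a'&=w/\rho, & w'&=4\rho(c^2-v^2)\,a+2v\,\delta J-2\rho\,\delta\mu,\\ \delta J'&=2i\omega\rho\,a,\qquad & \delta\mu'&=i\omega\,(\delta J/\rho-2va).\end{aligned} \tag{A2}$$

This system is regular at $\omega=0$, where $\delta J$ and $\delta\mu$ are constant. In these variables the conserved current of the Bogoliubov norm is

$$I=2\,{\rm Im}(a^*w)+\frac{2}{\omega}\,{\rm Re}(\delta\mu^*\,\delta J). \tag{A3}$$

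In a uniform region the solutions are $Y_qe^{iqx}$, with

$$Y_q=\big(1,\ iq\rho,\ 2\rho s,\ 2s(s-V)\big),\qquad s=\omega/q,\qquad (s-V)^2=c^2+q^2/4. \tag{A4}$$

As $\omega\to0$, the four roots form two pairs.

- **Long waves** have $q\to0$ and $s\to V\pm c\neq0$. In the limit, $\delta J=\pm Z\,\delta\mu$ and $\omega|I|=2Z|\delta\mu|^2$, with $Z=\rho/c$.
- **Short waves** have $s\to0$, so that $\delta J$ and $\delta\mu$ tend to zero. Downstream they have $q\to\pm q_0$ and $|I|\to2q_0\rho_d$. Upstream they are evanescent, with $iq\to\pm2\sqrt{c_u^2-V_u^2}$.

On each side, the four vectors $Y_q$ are continuous and linearly independent on an interval $0\le\omega\le\omega_0$, including at $\omega=0$. The spectral projectors of the limiting matrices $A_u(\omega)$ and $A_d(\omega)$ are therefore continuous on this interval.

### A.2 Two solutions that are continuous in frequency

We use the standard method of asymptotic integration [20]. The matrix $R=A-A_u$ is bounded, uniformly in $\omega$, by a function that is integrable at $-\infty$. Let $P$ be the spectral projector of $A_u$ for the eigenvalue with positive real part. For $q=q_{u|{\rm out}}$ and $x\le x_0$, consider

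$$y(x)=Y_q+\int_{-\infty}^x\!dx'\,e^{(A_u-iq)(x-x')}(1-P)Ry(x')-\int_x^{x_0}\!dx'\,e^{(A_u-iq)(x-x')}PRy(x'). \tag{A5}$$

Both exponential kernels are bounded uniformly in $\omega$, and the second decays with $x'-x$. For $x_0$ sufficiently negative, the right side is a contraction on bounded functions, uniformly in $\omega$. By dominated convergence in the iteration series, $y(x)$ is continuous in $\omega$, and it tends to $Y_q$ as $x\to-\infty$. Thus $Y^{\rm H}=e^{iqx}y$ solves Eq. (A2) and is a pure outgoing wave far upstream.

A second solution $Y^{\rm E}$ decays upstream. It is obtained by taking the root with ${\rm Re}(iq)>0$ and setting $P=0$ in Eq. (A5). The kernel is again bounded, because this eigenvalue has the largest real part.

Both solutions extend to all $x$. Downstream all four roots are real, so $e^{\pm A_dx}$ is uniformly bounded. By Gronwall's inequality, $e^{-A_dx}Y(x)$ converges as $x\to+\infty$, uniformly in $\omega$, and the limit is nonzero if $Y\neq0$. Its components on the vectors $Y_q$ are the raw downstream amplitudes. They are continuous on $[0,\omega_0]$.

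### A.3 Consequences for the scattering matrix

The amplitude normalized to unit current is the raw amplitude times $\sqrt{|I|}$. This factor is of order $\omega^{-1/2}$ for a long wave and of order one for a short wave. We choose the phases of the long waves so that $\delta\mu>0$.

Scale $Y^{\rm H}$ so that its normalized Hawking amplitude equals one. This multiplies it by $\sqrt\omega$ times a continuous nonzero factor. Its incoming amplitudes are then $(0,h_1,h_2)$, where $h_j=\sqrt\omega\,\tilde h_j$ and the $\tilde h_j$ are continuous at $\omega=0$. Its outgoing amplitudes $(1,\lambda_1,\lambda_2)$ are also continuous.

At $\omega=0$, $\delta\mu$ and $\delta J$ are constant and are carried by the long waves alone. Equating their values on the two sides gives

$$Z_u^{-1/2}=Z_d^{-1/2}(\lambda_1+\lambda_2),\qquad -Z_u^{1/2}=Z_d^{1/2}(\lambda_1-\lambda_2).$$

This proves Eq. (22).

Denote the normalized incoming and outgoing amplitudes of $Y^{\rm E}$ by $(0,e_1,e_2)$ and $(0,\nu_1,\nu_2)$. At $\omega=0$ this solution is real and nonzero, and it has $\delta J=\delta\mu=0$ everywhere. Far downstream it is therefore a nonzero real combination of $e^{\pm iq_0x}$, with no long-wave part. Hence

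$$|e_1(0)|=|e_2(0)|\ne0,\qquad \nu_1,\,\nu_2=o(\omega^{-1/2}). \tag{A6}$$

Apply the first row of $S$ to the two solutions:

$$S_{u1}h_1+S_{u2}h_2=1,\qquad S_{u1}e_1+S_{u2}e_2=0.$$

Solving these equations gives

$$S_{u2}=\frac{e_1}{\sqrt\omega\,(\tilde h_2e_1-\tilde h_1e_2)},\qquad S_{u1}=-\frac{e_2}{e_1}\,S_{u2}. \tag{A7}$$

The determinant $\tilde h_2e_1-\tilde h_1e_2$ has a finite limit, while $e_1(0)\neq0$. This proves Eq. (17), with

$$F=\frac{|e_1|^2}{|\tilde h_2e_1-\tilde h_1e_2|^2}\bigg|_{\omega=0}.$$

Finally, the solution with incoming amplitudes $(0,1,0)$ is $S_{u1}Y^{\rm H}+\gamma Y^{\rm E}$, where $\gamma=(1-S_{u1}h_1)/e_1$. Its companion amplitude is $S_{11}=S_{u1}\lambda_1+\gamma\nu_1$. If $F$ is finite, $\gamma$ is bounded, and Eqs. (22) and (A6) give

$$\lim_{\omega\to0}\omega|S_{11}|^2=F\sinh^2r. \tag{A8}$$

## Appendix B: The temperature ceiling of the two-body test

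Assume $r\ne0$ and $F<\infty$. By Eq. (8), $g_2^{u2}>2$ requires $|\Gamma_{u2}|^2>N_uN_2$. This is equivalent to $Q<N_u$, where

$$Q=N_u(1+N_2)-|\Gamma_{u2}|^2.$$

The quantity $Q$ is the cofactor of the companion entry of $\Gamma_-$. Equation (5) gives, as in Refs. [5,8],

$$Q=|S_{1u}|^2\,\bar n_1(1+\bar n_2)+|S_{11}|^2\,\bar n_u(1+\bar n_2)+|S_{12}|^2\,\bar n_u\bar n_1. \tag{B1}$$

Since $|S_{uu}|^2+|S_{u1}|^2+|S_{u2}|^2=1+2N_{\rm H}$, we also have

$$N_u\le(1+2N_{\rm H})\max(\bar n_u,\bar n_1,1+\bar n_2). \tag{B2}$$

By Eqs. (4), (17) and (A8), there is $\omega_1>0$ such that, for $\omega\le\omega_1$,

$$E_u\le\min(E_1,E_2),\qquad |S_{11}|^2\ge\tfrac14(1+2N_{\rm H})\sinh^2r.$$

For $T$ large, $\bar n_u\ge1$ throughout this interval, so the maximum in Eq. (B2) is at most $2\bar n_u$. Keeping only the second term of Eq. (B1), we find

$$Q/N_u\ge\tfrac18(1+\bar n_2)\sinh^2r.$$

Since $E_2$ is bounded, this exceeds one on all of $(0,\omega_1]$ when $T$ is large enough.

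On $[\omega_1,\Omega]$ the matrix $S$ is bounded. For large $T$, all the $\bar n_j$ lie between $T/C$ and $CT$ for some constant $C$. Because $|S_{1u}|^2+|S_{11}|^2\ge1$, we have $Q\ge T^2/C^2$, whereas $N_u=O(T)$ uniformly.

Hence $Q>N_u$ at all frequencies above some finite temperature, and the Cauchy-Schwarz inequality is then never violated.
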